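\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\til}{\widetilde}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\title[Right Ideals and Ext for Left Regular Bands]
{Principal Right Ideals and a Short Computation of Ext for Left Regular Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margolis, Saliola and Steinberg proved that the Ext-spaces between the simple
modules of a left regular band algebra are the reduced cohomology groups of
certain order complexes, and that the same formula holds over every commutative
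ring. The known proofs rest on classifying spaces of categories or on the
structure of the projective indecomposable modules.

We give a short proof that uses neither. The idea is to resolve the second
argument of Ext, regarded as a right module, by principal right ideals. The
resolution is exact because a poset with a least element is a cone, and applying
Hom to it gives precisely the simplicial cochain complex in the theorem. The
argument does not require the band to be finite.
\end{abstract}

\maketitle

\section{Introduction}

Left regular bands entered algebraic combinatorics through the theory of Markov
chains. Bidigare, Hanlon and Rockmore~\cite{BHR} and Brown and
Diaconis~\cite{BD} studied card shuffling and related chains by means of the
face monoid of a hyperplane arrangement, and Brown~\cite{Brown} recognized that
the identities $x^2=x$ and $xyx=xy$ suffice for much of the theory. The algebras
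of these monoids were then studied for their own sake. Saliola found their
quivers and projective indecomposable modules~\cite{SaliolaQuiver} and, for
hyperplane arrangements, all $\Ext$-spaces between simple
modules~\cite{SaliolaFace}.

The general case was settled by Margolis, Saliola and Steinberg~\cite{MSS}. For a
finite left regular band $B$ and a commutative ring $\Bbbk$, they expressed
$\Ext^n_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)$ as the reduced cohomology of an order
complex $\Delta(X,Y)$. Here $\Bbbk_X$ and $\Bbbk_Y$ are modules of rank one,
which run over the simple modules if $\Bbbk$ is a field. Their proof begins with
Saliola's orthogonal idempotents and the projectivity of the Sch\"utzenberger
representations, which reduce the problem to monoid cohomology. It continues
with two Eckmann--Shapiro lemmas, a dimension shift, classifying spaces of
categories and Quillen's Theorem~A.

The same authors later gave a more direct proof~\cite{Memoir}, which is the
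simplest earlier proof known to us. They let $B$ act on order complexes and show
that the resulting chain complexes are projective resolutions of the left
modules $\Bbbk_X$. This removes the classifying spaces. However, projectivity of
the chain modules still depends on the orthogonal idempotents and the
Sch\"utzenberger representations, together with an analysis of semi-free actions.
Steinberg~\cite{TopI,TopII} has since extended the theorem, over fields, to
regular left duo monoids by a development of the methods of~\cite{MSS}.

The purpose of this paper is to show that none of this structure theory is needed
if one works on the other side. Each $b\in B$ is idempotent, so the right ideal
$b\Bbbk B$ is projective, and the inclusions among these ideals are exactly the
order relations of $B$. Taking one such ideal for each chain below an element of
support $Y$, we obtain a projective resolution of the \emph{right} module
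$\Bbbk_Y$. The functor $\Hom(-,\Bbbk_X)$ kills the summands whose chains leave
$\Delta(X,Y)$ and sends every other summand to $\Bbbk$. What remains is the
cochain complex of $\Delta(X,Y)$, and the bar resolution carries the answer back
to left modules. There is no preliminary reduction to a submonoid, and no
induction, long exact sequence or homotopy equivalence. One computation covers
all pairs $X,Y$ and all ground rings.

Several ingredients have precedents. The description of $\Bbbk_Y$ as the quotient
of a principal right ideal by the smaller ones occurs, in dual form, in the
dimension shift of~\cite[Section~6]{MSS}. Our complex is modelled on the
classical resolution by chains of a simple module over an incidence algebra;
see Cibils~\cite{Cibils} and Igusa and Zacharia~\cite{IZ} for that theory.
Checking exactness one basis element of the algebra at a time is the usual method
for cellular resolutions of monomial ideals~\cite{BS}. The exchange of left and
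right modules is standard~\cite[Chapter~IX]{CE}, and over a field it is used
in~\cite[Section~2]{TopII} to obtain a vanishing statement. Our contribution is
the observation that the chain resolution can be formed from the ideals
$b\Bbbk B$ themselves, and that it then proves the whole theorem.

The paper is arranged as follows. Section~\ref{s:lrb} sets up notation and proves
the few facts about left regular bands that we use. Section~\ref{s:main} states
the theorem and illustrates it. Section~\ref{s:proof} contains the proof, which
assumes only that $\Ext$ can be computed from any projective resolution.

\section{Left Regular Bands}\label{s:lrb}

A \emph{left regular band} is a monoid $B$ in which $x^2=x$ and $xyx=xy$ for all
$x,y$. We allow $B$ to be infinite. Throughout, $\Bbbk$ is a commutative ring
with unit, and tensor products are taken over $\Bbbk$. The notation follows
that of~\cite{MSS}.

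\subsection{Supports and the $\mathscr R$-order}
Let $\Lambda(B)$ be the set of principal left ideals of $B$, ordered by
inclusion. The \emph{support} of $b\in B$ is $\sigma(b)=Bb$. Write $a\leq b$ if
$aB\subseteq bB$. Since all elements are idempotent,
\[
 \sigma(a)\leq\sigma(b)\iff ab=a,
 \qquad\qquad
 a\leq b\iff a\in bB\iff ba=a.
\]
For $X\in\Lambda(B)$ define $\chi_X\colon B\to\Bbbk$ by $\chi_X(b)=1$ if
$\sigma(b)\geq X$, and $\chi_X(b)=0$ otherwise.

\begin{Lemma}\label{basic}
The relation $\leq$ is a partial order on $B$, the map $\sigma$ preserves order,
and $\chi_X(ab)=\chi_X(a)\chi_X(b)$ for all $a,b\in B$.
\end{Lemma}

\begin{proof}
If $a\leq b$, then $ab=bab=ba=a$, and so $\sigma(a)\leq\sigma(b)$. If also
$b\leq a$, then $b=ab=a$. For the last claim write $X=Bx$. We must see that
$xab=x$ if and only if $xa=x=xb$. One direction is clear. For the other, if
$xab=x$, then $xa=xaba=xab=x$ and $xb=xabb=x$.
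\end{proof}

Thus letting $b$ act on $\Bbbk$ as the scalar $\chi_X(b)$ defines both a left and
a right $\Bbbk B$-module. We call both of them $\Bbbk_X$. The subscript
$\Bbbk B$ on $\Hom$ or $\Ext$ refers to left modules, and the subscript
$\Bbbk B^{\op}$ to right modules.

\subsection{Order complexes}
The \emph{order complex} $\Delta(Q)$ of a poset $Q$ has the finite chains of $Q$
as its simplices. For $n\geq0$ let $K_n(Q)$ be the free $\Bbbk$-module on the
chains $b_1<\cdots<b_n$ with $n$ elements, so that $K_0(Q)$ is spanned by the
empty chain. With the boundary map
\[
 \partial(b_1,\ldots,b_n)
 =\sum_{i=1}^n(-1)^{i-1}(b_1,\ldots,\widehat{b_i},\ldots,b_n),
\]
this is the augmented simplicial chain complex of $\Delta(Q)$, with degrees
raised by one. Hence, by the definition of reduced cohomology,
\begin{equation}\label{reduced}
 H^n\bigl(\Hom_\Bbbk(K_\bullet(Q),\Bbbk)\bigr)=\til H^{n-1}(\Delta(Q),\Bbbk).
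\end{equation}
If $Q$ is empty, then $K_\bullet(Q)$ is $\Bbbk$ concentrated in degree $0$. If $Q$
is non-empty, then \eqref{reduced} vanishes for $n=0$. If $Q$ has a least element
$x$, then $K_\bullet(Q)$ is exact: the map $h$ that prepends $x$ to chains not
containing $x$, and kills the other chains, satisfies $\partial h+h\partial=1$.

\subsection{Intervals}
Let $X\leq Y$ in $\Lambda(B)$ and choose $e\in B$ with $\sigma(e)=Y$. Put
\[
 B[X,Y)=\{b\in B\mid b<e,\ \sigma(b)\geq X\},
 \qquad \Delta(X,Y)=\Delta\bigl(B[X,Y)\bigr).
\]
This is the monoid $e\{b\in B\mid\sigma(b)\geq X\}$ with its identity $e$
removed, as in~\cite{MSS}. The choice of $e$ is immaterial, and our proof applies
to every choice. By the definitions,
\begin{equation}\label{eb}
 eb=e\ \text{ if }\sigma(b)\geq Y,\qquad eb<e\ \text{ otherwise.}
\end{equation}
Consequently $B[Y,Y)$ is empty, since $b<e$ gives $eb=b\neq e$. If $X<Y$, then
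$B[X,Y)$ is non-empty, since it contains $ex$ whenever $\sigma(x)=X$.

\section{The Main Result}\label{s:main}

\subsection{Statement}
For finite $B$, the following is~\cite[Theorem~4.1]{MSS}.

\begin{Thm}\label{main}
For every left regular band $B$, every commutative ring $\Bbbk$ with unit and all
$X,Y\in\Lambda(B)$, there are isomorphisms of $\Bbbk$-modules
\[
 \Ext^n_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)\cong
 \begin{cases}
  \til H^{n-1}(\Delta(X,Y),\Bbbk), & \text{if } X<Y \text{ and } n\geq1,\\
  \Bbbk, & \text{if } X=Y \text{ and } n=0,\\
  0, & \text{in all other cases.}
 \end{cases}
\]
\end{Thm}

When $B$ is finite and $\Bbbk$ is a field, the theorem determines the quiver and
the global dimension of $\Bbbk B$. These applications, including the bound by
Leray numbers, are developed in~\cite[Section~4]{MSS}.

\subsection{Free left regular bands}
We include one example, which also shows how the infinite case differs from the
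finite one.

\begin{Example}
Let $B$ be the free left regular band on a set $S$ of any cardinality. Its
elements are the words without repeated letters, and one multiplies them by
concatenating and keeping the first occurrence of each letter. Supports
correspond to finite subsets of $S$ under reverse inclusion, and $u\leq v$ means
that $v$ is a prefix of $u$. Let $X<Y$ correspond to $U\supsetneq W$. Then
$B[X,Y)$ is the disjoint union of $|U\setminus W|$ mutually incomparable posets,
with greatest elements $ea$ for $a\in U\setminus W$. So $\Delta(X,Y)$ is a
disjoint union of cones, and $\Ext^n_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)$ is free of rank
$|U\setminus W|-1$ for $n=1$ and is zero for $n\neq1$. For finite $S$ this is the
computation in~\cite[Section~4]{MSS}.

If $S$ is infinite and $\Bbbk\neq0$, then the Sch\"utzenberger representation of
the identity, which is the left module $\Bbbk_{\sigma(1)}$, is not projective.
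Indeed, a splitting of $\Bbbk B\to\Bbbk_{\sigma(1)}$ would give $u\in\Bbbk B$,
with coefficient $1$ on the empty word, such that $au=0$ for all $a\in S$. This
fails for any letter $a$ not occurring in $u$. Thus the projectivity statement
used in~\cite{MSS,Memoir} is false for this band, although the theorem holds.
\end{Example}

\section{Proof of the Main Result}\label{s:proof}

Write $A=\Bbbk B$. Fix $X,Y\in\Lambda(B)$ and $e\in B$ with $\sigma(e)=Y$.

\subsection{Changing sides}
If $\Bbbk$ is a field and $B$ is finite, the next lemma is the usual duality
between left and right modules. The standard argument below works in general.

\begin{Lemma}\label{sides}
For all $n\geq0$ one has
$\Ext^n_A(\Bbbk_X,\Bbbk_Y)\cong\Ext^n_{A^{\op}}(\Bbbk_Y,\Bbbk_X)$.
\end{Lemma}

\begin{proof}
The left module $\Bbbk_X$ and the right module $\Bbbk_Y$ have the bar resolutions
\[
 A\otimes A^{\otimes n}\otimes\Bbbk_X
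 \qquad\text{and}\qquad
 \Bbbk_Y\otimes A^{\otimes n}\otimes A\qquad(n\geq0).
\]
In both, the differential is the alternating sum, starting from the left, of the
maps that multiply two adjacent factors. The augmented complexes are exact, with
$\Bbbk$-linear contractions $z\mapsto1\otimes z$ and
$z\mapsto(-1)^{n+1}z\otimes1$ respectively, and their terms of degree $n\geq0$
are free $A$-modules on the set $B^n$. Apply $\Hom_A(-,\Bbbk_Y)$ to the first
resolution and $\Hom_{A^{\op}}(-,\Bbbk_X)$ to the second. In both cases the
result is the complex of functions $f\colon B^n\to\Bbbk$ with coboundary
\begin{align*}
 (\delta f)(b_1,\ldots,b_{n+1})
 ={}&\chi_Y(b_1)f(b_2,\ldots,b_{n+1})\\
 &+\sum_{i=1}^n(-1)^if(b_1,\ldots,b_ib_{i+1},\ldots,b_{n+1})\\
 &+(-1)^{n+1}f(b_1,\ldots,b_n)\chi_X(b_{n+1}).\qedhere
\end{align*}
\end{proof}

\subsection{A resolution by principal right ideals}
Let $D=\{b\in B\mid b<e\}$. For a finite chain $c$ in $D$, let $m(c)$ be the least
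element of $c\cup\{e\}$. Regard $K_\bullet(D)\otimes A$ as a complex of right
$A$-modules with differential $\partial\otimes1$, and put
\[
 P_n=\bigoplus_{|c|=n}c\otimes m(c)A\ \subseteq\ K_n(D)\otimes A.
\]
Deleting an element of $c$ can only increase $m(c)$, and hence can only enlarge
the right ideal $m(c)A$. Therefore $P_\bullet$ is a subcomplex.

\begin{Prop}\label{resolution}
The complex $P_\bullet$ is a projective resolution of the right module $\Bbbk_Y$.
\end{Prop}

\begin{proof}
Each $m(c)$ is idempotent, so $m(c)A$ is a direct summand of $A$ and $P_n$ is
projective. The elements $c\otimes x$, with $x\in B$ and $x\leq m(c)$, form a
$\Bbbk$-basis of $P_\bullet$, and the differential does not change $x$. Grouping
them according to $x$ gives a decomposition of complexes of $\Bbbk$-modules
\[
 P_\bullet=\bigoplus_{x\leq e}K_\bullet\bigl(\{b\in B\mid x\leq b<e\}\bigr)\otimes x.
\]
For $x<e$ the poset in this formula has least element $x$, so the summand is
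exact. For $x=e$ the poset is empty, so the summand is $\Bbbk$ in degree $0$.
Hence $H_n(P_\bullet)=0$ for $n>0$, while $H_0(P_\bullet)$ is the quotient of
$P_0=eA$ by the span of the elements $x<e$. By~\eqref{eb}, this quotient is
$\Bbbk_Y$.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}
By Lemma~\ref{sides} and Proposition~\ref{resolution}, we have to compute the
cohomology of $\Hom_{A^{\op}}(P_\bullet,\Bbbk_X)$.

For $b\in B$, evaluation at the idempotent $b$ identifies
$\Hom_{A^{\op}}(bA,\Bbbk_X)$ with $\Bbbk_Xb$, which is $\Bbbk$ if
$\sigma(b)\geq X$ and is $0$ otherwise. Hence the homomorphisms
$\varphi\colon P_n\to\Bbbk_X$ correspond bijectively to the $\Bbbk$-valued
functions $f$ on $n$-element chains of $D$ that vanish unless
$\sigma(m(c))\geq X$. The correspondence is
\[
 f(c)=\varphi(c\otimes m(c)),\qquad \varphi(c\otimes x)=f(c)\chi_X(x).
\]
Extend $f$ linearly to $K_n(D)$. If $c$ has $n+1$ elements and
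$\sigma(m(c))\geq X$, then
\[
 \varphi\bigl(\partial c\otimes m(c)\bigr)=f(\partial c)\chi_X(m(c))=f(\partial c).
\]
So on such chains the differential of $\Hom_{A^{\op}}(P_\bullet,\Bbbk_X)$ is the
simplicial coboundary.

It remains to list the chains with $\sigma(m(c))\geq X$. Since $\sigma$ preserves
order, the condition says that every element of $c\cup\{e\}$ has support at least
$X$. If $X\nleq Y$, there are no such chains, and all the $\Ext$-modules vanish.
If $X\leq Y$, they are exactly the chains of $B[X,Y)$, including the empty chain.
In that case
\[
 \Hom_{A^{\op}}(P_\bullet,\Bbbk_X)\cong
 \Hom_\Bbbk\bigl(K_\bullet(B[X,Y)),\Bbbk\bigr).
\]
For $X=Y$ the poset $B[X,Y)$ is empty, and this complex is $\Bbbk$ in degree $0$.
For $X<Y$ the poset is non-empty, and by~\eqref{reduced} the cohomology is $0$ in
degree $0$ and $\til H^{n-1}(\Delta(X,Y),\Bbbk)$ in degree $n\geq1$.\qed

\begin{Rmk}
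The identity of $B$ served only to make $A$ a unital algebra and $\Bbbk_X$ a
unital module. The second property follows from the first: if $\sigma(x)=X$, then
$\chi_X(1)=\chi_X(1)\chi_X(x)=\chi_X(x)=1$. So the proof applies unchanged to left
regular band semigroups whose algebra has an identity, which is the setting
of~\cite{Memoir}. On the other hand, $P_\bullet$ is usually far from minimal, and
it is no substitute for the minimal resolutions constructed there for CW left
regular bands.
\end{Rmk}

\end{document}
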